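\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Hyperplane arrangements and log-concavity of face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Main}{Theorem}[section]
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $f_j$ be the number of faces of codimension $j$ of a central essential
arrangement in $\bbR^d$, or equivalently the number of $j$-faces of a
$d$-dimensional zonotope. We show that these numbers need not be log-concave,
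and determine where the failure can be unbounded: the ratio
$f_{j-1}f_{j+1}/f_j^2$ is unbounded if and only if $d/2+3\le j\le d-2$.
The same dichotomy holds for the Whitney numbers of the second kind.
Thus log-concavity holds up to a constant factor exactly in dimensions
$d\le 9$. The proof describes the orders of magnitude of all face numbers
by a weighted matroid of bounded size.\\
{\bf MSC-class}: 52C35 (Primary) 52B05, 05B35 (Secondary)\\
{\bf Keywords}: Arrangements, Zonotopes, Whitney numbers, Log-concavity.
\end{abstract}

\section{Introduction}

A central arrangement $\calA$ of hyperplanes divides $\bbR^d$ into relatively
open cones, called faces. We assume throughout that $\calA$ is essential, that
is, its hyperplanes meet only at the origin. Let $f_j$ be the number of faces
of codimension $j$. This is also the number of $j$-dimensional faces of the
zonotope generated by the normal vectors. Let $W_j$ be the number of
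intersections of hyperplanes which have codimension $j$. The face numbers are
determined by the lattice of intersections and its M\"obius function $\mu$.

\begin{Main}\label{thm:zas}
{\normalfont\bf (Zaslavsky \cite{zas})}
We have $f_j=\sum|\mu(F,G)|$, where the sum is over all pairs $F\le G$ in the
intersection lattice such that $F$ has rank $j$.
\end{Main}

Much less is known about the possible shapes of these sequences. Linear
inequalities among the $f_j$ were proved by Fukuda, Saito, Tamura and Tokuyama
\cite{fst, ftt}; see also \cite[\S4.6]{om}. The basic nonlinear question is
whether
\begin{equation}\label{eq:lc}
f_{j-1}f_{j+1}\le f_j^2
\end{equation}
always holds. The corresponding inequality for the $W_j$ was conjectured, for
all matroids, by Mason \cite{mas}. Larson \cite{lar} recently disproved Mason's
conjecture by using generalized theta graphs of large rank.

For real arrangements there are also positive results, which allow a constant
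factor. Purdy \cite{pur} proved $W_1W_3\le C\,W_2^2$ for $d=4$. Lund \cite{lun},
extending a theorem of Beck \cite{bec}, found the order of magnitude of $W_j$
for $j$ up to a bound which depends on the arrangement, its essential dimension
(see also Do \cite{do}). His formula is log-concave in that range. Beyond that
range it gives only an upper estimate.

In this paper we find the orders of magnitude of $f_j$ and $W_j$ for all $j$
(Theorem \ref{thm:order}). This leads to the following answer to the
log-concavity question.

\begin{Main}\label{thm:main}
Fix integers $d$ and $j$ with $1\le j\le d-1$, and let $\calA$ range over the
central essential arrangements in $\bbR^d$. The following are equivalent.
\begin{itemize}
\item[{\normalfont (i)}] The ratio $f_{j-1}f_{j+1}/f_j^2$ is unbounded.
\item[{\normalfont (ii)}] The ratio $W_{j-1}W_{j+1}/W_j^2$ is unbounded.
\item[{\normalfont (iii)}] $d/2+3\le j\le d-2$.
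\end{itemize}
\end{Main}

In particular (\ref{eq:lc}) fails in every dimension $d\ge 10$, whereas for
$d\le 9$ both (\ref{eq:lc}) and Mason's inequality hold up to an absolute
constant. If the dimension is allowed to grow, the failures can follow any
prescribed pattern.

\begin{Main}\label{thm:pattern}
Let $\varepsilon_1,\ldots,\varepsilon_m\in\{\pm1\}$. There are integers $d,p$
and a sequence of central essential arrangements in $\bbR^d$ along which
$$
\left(\frac{f_{p+i-1}f_{p+i+1}}{f_{p+i}^2}\right)^{\varepsilon_i}
\longrightarrow\infty\qquad (i=1,\ldots,m).
$$
The same holds for the Whitney numbers of these arrangements.
\end{Main}

Two related questions are not decided here. We do not prove (\ref{eq:lc}) with
constant $1$ in the bounded range, so a counterexample of dimension less than
$10$ is not excluded. We also do not decide whether the face numbers are always
unimodal.

In \S\ref{sec:faces} we recall Lund's theorem and derive two properties of
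nondegenerate point sets. In \S\ref{sec:matroid} we cover the normal vectors by
a bounded number of subspaces, in each of which they are nondegenerate. These
subspaces are the elements of a matroid. Choosing a generic hyperplane in each
of them produces many flats, and an exchange argument shows that this
construction is optimal up to a constant factor.

In \S\ref{sec:bounded} the boundedness in Theorem \ref{thm:main} is reduced to
an inequality for weighted matroids. The examples are constructed in
\S\ref{sec:const}. The one in dimension $10$ is built on a theta graph, and it
uses the mechanism of Larson's examples: a competition between the flats which
identify the two ends of the graph and those which do not. We replace long
paths by large pencils of hyperplanes, which keeps the dimension fixed.

\section{Faces and flats}\label{sec:faces}

In this section we compare face numbers with numbers of flats and of chains of
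flats.

\subsection{Basic notions}

Let $U$ be a real vector space of dimension $r$ and $P\subset\bbP(U)$ a finite
set which spans $U$. A {\it flat} of $P$ is a linear subspace of $U$ spanned by
a subset of $P$. A flat of dimension $r-1$ is a {\it hyperplane of $P$}. Write
$W_j(P)$ for the number of flats of dimension $j$.

The defining forms of an arrangement $\calA$ give such a set $P$ in
$U=(\bbR^d)^*$. Its lattice of flats is the intersection lattice of $\calA$, so
$W_j=W_j(P)$. Let $\ch_j$ be the number of chains of flats whose smallest
member has dimension $j$.

\begin{Lemma}\label{lem:sandwich}
For $j\le i\le d$ we have $W_i\le f_j\le\ch_j$.
\end{Lemma}

\pf
The M\"obius function of a geometric lattice never vanishes \cite{rot}, and
every flat of dimension $i$ contains one of dimension $j$. Theorem
\ref{thm:zas} therefore gives the first inequality. By Hall's formula
\cite{rot}, $\mu(F,G)$ is a signed count of the chains from $F$ to $G$. This
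gives the second.
\qed

We will work with sequences of point sets in a fixed dimension, and omit the
index of the sequence. The notation $a\lesssim b$ means that $a/b$ is
eventually bounded along the sequence, and $a\asymp b$ means
$a\lesssim b\lesssim a$.

\subsection{Lund's theorem}

\begin{Def}\normalfont
The {\it width} of a finite family $V_1,\ldots,V_s$ of nonzero subspaces of $U$
is $\sum_i(\dim V_i-1)$. For $i\ge0$, let $m_i(P)$ be the least number of
points of $P$ left uncovered by a family of width at most $i$, all of whose
members have dimension at least $2$.
\end{Def}

Thus $|P|=m_0(P)\ge m_1(P)\ge\cdots$. The following is the formula of
\cite{lun}, where $m_i$ is written $n-g_i$ and flats are indexed by their
projective dimension.

\begin{Thm}\label{thm:lund}
{\normalfont\bf (Lund \cite{lun})}
There is a constant $C\ge1$, depending only on $r$, such that if
$1\le j\le r-1$ and $m_{j-1}(P)\ge C$, then
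$$
C^{-1}\prod_{i=0}^{j-1}m_i(P)\ \le\ W_j(P)\ \le\ C\prod_{i=0}^{j-1}m_i(P).
$$
\end{Thm}

\subsection{Nondegenerate sets}

\begin{Def}\normalfont
A sequence of sets $P$, each spanning a space of dimension $r$, is
{\it nondegenerate} if $r=1$ or $m_{r-2}(P)\to\infty$. We put
$w(P)=m_0(P)\cdots m_{r-2}(P)$, with $w(P)=1$ when $r=1$.
\end{Def}

\begin{Lemma}\label{lem:nondeg}
Let $P$ be nondegenerate.
\begin{itemize}
\item[{\normalfont (i)}] The number of hyperplanes of $P$ is $\asymp w(P)$.
The proportion of them which contain a given vector $v\ne0$ tends to $0$,
uniformly in $v$.
\item[{\normalfont (ii)}] The number of complete flags
$0=F_0\subset F_1\subset\cdots\subset F_r=U$ of flats is $\lesssim w(P)$.
\end{itemize}
\end{Lemma}

\pf
Both assertions are trivial for $r=1$, so assume $r\ge2$.

(i) Theorem \ref{thm:lund} gives $W_{r-1}\asymp w(P)$ and
$W_{r-2}/W_{r-1}\asymp1/m_{r-2}\to0$. Suppose that a hyperplane $H$ contains
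$v$. Choose a basis of $H$ from $P$ and delete a member on which $v$ has a
nonzero coefficient. The remaining members span a flat $G$ of dimension $r-2$
with $H=G+\bbR v$. Hence at most $W_{r-2}$ hyperplanes contain $v$.

(ii) For $0\le i\le r-2$, fix a family $\calV_i$ which attains $m_i(P)$. Call a
step $s\in\{1,\ldots,r-1\}$ of a flag {\it forced} if some member $V$ of some
$\calV_i$ lies in $F_s$ but not in $F_{s-1}$. Then $F_s=F_{s-1}+V$, so a forced
step has boundedly many possibilities. For each other step choose a point
$p_s\in P$ which lies in $F_s$ but not in $F_{s-1}$.

The chosen points are linearly independent. A member $V$ of $\calV_i$ contains
at most $\dim V-1$ of them, since otherwise the step of the last one would be
forced. So $\calV_i$ covers at most $i$ chosen points. If there are $u$ chosen
points, then one is not covered by $\calV_{u-1}$, one of the others is not
covered by $\calV_{u-2}$, and so on. The set of chosen points thus has at most
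$m_0\cdots m_{u-1}\le w(P)$ possibilities. This set determines the flag up to
boundedly many choices.
\qed

\section{The matroid of a sequence of arrangements}\label{sec:matroid}

Throughout this section we fix a sequence of central essential arrangements in
$\bbR^d$, with point sets $P\subset\bbP(U)$.

\subsection{Covers of minimal width}

Let $t$ be the least integer such that, along some subsequence, $P$ is covered
by a family of width $t$ with a bounded number of members. One-dimensional
members are allowed here. The cover $\{U\}$ shows that $t\le d-1$.

Pass to such a subsequence. Replace each member by the span of the points of $P$
in it, and discard it if this span is zero. After passing to a further
subsequence, we have covers $(V_i)_{i\in E}$ of width $t$ by flats, such that
the index set $E$ and the dimensions of all the sums
$$
V_I=\sum_{i\in I}V_i\qquad(I\subset E)
$$
are constant. Put $P_i=P\cap\bbP(V_i)$, $t_i=\dim V_i-1$ and
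$t(I)=\sum_{i\in I}t_i$.

\begin{Lemma}\label{lem:cover}
These covers have the following properties.
\begin{itemize}
\item[{\normalfont (i)}] Each $P_i$ is nondegenerate in $V_i$.
\item[{\normalfont (ii)}] If $t\ge1$, then $m_{t-1}(P)\to\infty$.
\item[{\normalfont (iii)}] If $I\ne\emptyset$, then $\dim V_I\ge t(I)+1$.
\end{itemize}
\end{Lemma}

\pf
If (i) fails, then along a subsequence we can replace $V_i$ by a family of
width at most $t_i-1$ together with boundedly many points. If (ii) fails, we
can do the same for the whole cover. If (iii) fails, we can replace the members
indexed by $I$ by the single subspace $V_I$. In each case the width decreases,
contrary to the choice of $t$.
\qed

Define
$$
h(I)=\dim V_I-t(I),\qquad \rho(I)=\min_{J\supset I}h(J).
$$
The function $h$ is submodular. Hence $\rho$ is submodular, and it is clearly
increasing. Lemma \ref{lem:cover} (iii) gives $\rho(\emptyset)=0$ and
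$\rho(\{i\})=1$. Therefore $\rho$ is the rank function of a loopless matroid
$M$ on $E$, of rank $d-t$. To avoid confusion with the flats of $P$, we call
the flats of $M$ {\it closed sets}.

If $J$ attains the minimum defining $\rho(T)$, then $\rho(J)=\rho(T)$. It
follows that $T$ is closed if and only if
\begin{equation}\label{eq:closed}
h(J)>h(T)\quad\mbox{for all }J\supsetneq T,
\end{equation}
and in that case $\rho(T)=h(T)$.

We give the element $i$ the weight $w_i=w(P_i)$. After discarding finitely many
terms of the sequence we have $w_i\ge1$. Since $w_i=1$ when $t_i=0$, at most
$t$ elements have weight greater than $1$.

\subsection{Generic hyperplanes}

The next argument is a counting version of the geometric description of
Dilworth truncation by generic hyperplanes \cite{lov}.

\begin{Prop}\label{prop:lower}
If $T$ is closed, then $W_{t+\rho(T)}\gtrsim\prod_{i\notin T}w_i$.
\end{Prop}

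\pf
For each $i\notin T$ choose a hyperplane $H_i\subset V_i$ of $P_i$, uniformly
and independently. Write $H_D=\sum_{i\in D}H_i$. We claim that, for disjoint
$J,D\subset E\setminus T$, the inequality
\begin{equation}\label{eq:generic}
\dim(V_{T\cup J}+H_D)\ \ge\ \dim V_T+t(J\cup D)+
\begin{cases}1&\mbox{if }J\ne\emptyset,\\0&\mbox{if }J=\emptyset\end{cases}
\end{equation}
holds with probability tending to $1$.

We use induction on $|D|$. The case $D=\emptyset$ follows from
(\ref{eq:closed}). Let $i\in D$ and $D'=D\setminus\{i\}$. The subspace
$X=V_{T\cup J}+H_{D'}$ does not depend on $H_i$. If $X\cap V_i=0$, then
$\dim(X+H_i)=\dim X+t_i$, and we apply the claim for $(J,D')$. If
$X\cap V_i\ne0$, then by Lemma \ref{lem:nondeg} (i) the hyperplane $H_i$ fails
to contain $X\cap V_i$ with conditional probability tending uniformly to $1$.
In that event $X+H_i=X+V_i$, and we apply the claim for $(J\cup\{i\},D')$. This
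proves the claim.

Now consider the flat $F=V_T+H_{E\setminus T}$. Its dimension is at most
$$
\dim V_T+t(E\setminus T)=t+\rho(T).
$$
Apply (\ref{eq:generic}) with $J\cup D=E\setminus T$ and $|J|\le1$. For almost
all choices, $F$ has exactly this dimension and contains no $V_i$ with
$i\notin T$. Then $H_i=F\cap V_i$, so different such choices give different
flats. Lemma \ref{lem:nondeg} (i) counts the choices.
\qed

\subsection{An exchange argument}

For a flat $F$ of $P$, put $S(F)=\{i\in E\mid V_i\subset F\}$. This set need
not be closed. However, it contains a closed set of the expected rank. The
proof uses the exchange technique for polymatroids \cite{edm}.

\begin{Lemma}\label{lem:exchange}
The set $S(F)$ contains a closed set $T$ with $\rho(T)\ge\dim F-t$.
\end{Lemma}

\pf
For $b\in\bbZ_{\ge0}^E$ write $b(J)=\sum_{i\in J}b_i$, and define the
submodular function $\sigma(J)=\dim V_J-b(J)$. Call $b$ {\it admissible} if
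\begin{itemize}
\item[(a)] $b(E)\ge\dim F$, and
\item[(b)] $\sigma(J)\ge0$ for all $J$, with equality only if $J\subset S(F)$.
\end{itemize}
Admissible vectors exist. Indeed, choose a basis of $F$ from $P$, assign each
member to one $V_i$ containing it, and let $b_i$ count the members assigned to
$V_i$. Then $b(E)=\dim F$ and $b(J)\le\dim(F\cap V_J)$.

Take an admissible $b$ which minimizes $\sum_i\max(t_i-b_i,0)$. We show that
this sum is zero. Suppose that $b_i<t_i$. Let $\sigma_0$ be the minimum of
$\sigma$ over the sets containing $i$, and let $J_0\ni i$ be minimal under
inclusion among the sets which attain it. If $\sigma_0\ge2$, we can increase
$b_i$ by $1$, a contradiction. Hence
$$
b(J_0)\ge\dim V_{J_0}-1\ge t(J_0)
$$
by Lemma \ref{lem:cover} (iii). So there is $l\in J_0$ with $b_l>t_l$.

Increase $b_i$ by $1$ and decrease $b_l$ by $1$. The value $\sigma(J)$ drops
only if $i\in J$ and $l\notin J$. For such $J$, the minimality of $J_0$ gives
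$\sigma(J\cap J_0)\ge\sigma_0+1$. Submodularity then yields
$$
\sigma(J)-1\ \ge\ \sigma(J\cup J_0)\ \ge\ 0.
$$
If the left side is zero, then $J\subset J\cup J_0\subset S(F)$. The new vector
is therefore admissible, again a contradiction. Thus $b_i\ge t_i$ for all $i$.

By submodularity, the sets on which $\sigma$ vanishes are closed under union.
Let $T\subset S(F)$ be the largest one. For $i\notin T$ we have
$\sigma(\{i\})\ge1$, and so $b_i=t_i$. It follows that
$$
h(J)-h(T)=\sigma(J)>0\qquad(J\supsetneq T).
$$
Hence $T$ is closed, and
$\dim F\le b(E)=\dim V_T+t(E\setminus T)=t+\rho(T)$.
\qed

\subsection{Orders of magnitude}

Put $w=\prod_{i\in E}w_i$, and define
$$
c_q=\min\Bigl\{\,\prod_{i\in T}w_i\ \Bigm|\ T\mbox{ closed},\ \rho(T)=q\Bigr\}
\qquad(0\le q\le d-t).
$$
We set $c_q=1$ for $q<0$. Note that $1=c_0\le c_1\le\cdots\le c_{d-t}$.

\begin{Thm}\label{thm:order}
Along the chosen subsequence we have $f_j\asymp w/c_{j-t}$ for $0\le j\le d$,
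and
$$
W_j\asymp
\begin{cases}
m_0(P)\cdots m_{j-1}(P)&\mbox{if }j\le t,\\
w/c_{j-t}&\mbox{if }j\ge t.
\end{cases}
$$
\end{Thm}

\pf
Proposition \ref{prop:lower} gives $W_j\gtrsim w/c_{j-t}$ for $j\ge t$. By
Lemma \ref{lem:sandwich}, $f_j\gtrsim w/c_{j-t}$ for all $j$.

For the upper bound we count chains. A flat $G$ is the sum of its traces $G^i$,
where $G^i$ is the span of the points of $P_i$ lying in $G$. So a chain is
determined by the weakly increasing sequences of its traces, which have length
at most $d+1$. Let $F$ be its smallest member. For $i\in S(F)$ all the traces
equal $V_i$. For any other $i$ the traces belong to a complete flag of $P_i$,
and Lemma \ref{lem:nondeg} (ii) leaves $\lesssim w_i$ possibilities. The number
of chains with $\dim F=j$ and a given set $S(F)=S$ is therefore
$$
\lesssim\ \prod_{i\notin S}w_i\ \le\ w/c_{j-t},
$$
where the last inequality is Lemma \ref{lem:exchange}. There are boundedly many
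sets $S$, so $W_j\le f_j\le\ch_j\lesssim w/c_{j-t}$.

The formula for $W_j$ with $j\le t$ follows from Theorem \ref{thm:lund} and
Lemma \ref{lem:cover} (ii).
\qed

\section{The bounded range}\label{sec:bounded}

\subsection{Weighted matroids}

Let $M$ be a loopless matroid of rank $r$ whose elements carry weights
$\gamma(e)\ge0$. The weight of a set is the sum of the weights of its elements.
Call an element {\it heavy} if its weight is positive. Let $\gamma_q$ be the
least weight of a closed set of rank $q$.

\begin{Lemma}\label{lem:convex}
Suppose that there are $k$ heavy elements, that $1\le q\le r-1$, and that
$2q+k\le r+5$. Then $2\gamma_q\le\gamma_{q-1}+\gamma_{q+1}$.
\end{Lemma}

\pf
Assume the contrary. Choose closed sets $A$ and $B$ of least weight in ranks
$q+1$ and $q-1$, respectively, and put
$\delta=(\gamma(A)-\gamma(B))/2$. Every closed set of rank $q$ then has weight
greater than
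$$
\gamma(B)+\delta=\gamma(A)-\delta.
$$

By a {\it point} we mean a closed set of rank one. A point $p\subset A$ is
disjoint from some closed subset of $A$ of rank $q$. Hence $\gamma(p)<\delta$,
and in particular $\delta>0$. The set $A\setminus B$ is a union of points and
has weight at least $2\delta$. So it contains three distinct points
$p_1,p_2,p_3$ of positive weight.

The sets $C\setminus B$, where $C\supset B$ is closed of rank $q$, partition
the complement of $B$ into at least $r-q+1$ {\it blocks}. Each block has weight
greater than $\delta$, so it contains a heavy element. Let $x$ be the number of
heavy elements outside $B$ minus the number of blocks. Then
\begin{equation}\label{eq:excess}
x\le k-(r-q+1)\le4-q.
\end{equation}
Since $\gamma(p_a)<\delta$, the block containing $p_a$ has a heavy element
outside $p_a$. Whether the three points lie in one block or in several, we get
$x\ge2$. Hence $q\le2$.

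If $B\subset A$, then $A\setminus B$ has weight $2\delta$ and is a union of at
least two blocks, which is impossible. So $B\not\subset A$. This forces $q=2$,
and $B$ is a point. A closed set of rank two containing two of the $p_a$ lies
in $A$, so it cannot contain $B$. Thus $p_1,p_2,p_3$ lie in three different
blocks, and $x\ge3$. This contradicts (\ref{eq:excess}).
\qed

\subsection{Proof of boundedness}

We prove that both ratios in Theorem \ref{thm:main} are bounded when (iii)
fails.

Let $j=d-1$. A face of codimension two of a zonotope is the intersection of two
facets, and a flat of codimension two of $P$ is the intersection of two
hyperplanes of $P$. Since $f_d=W_d=1$, both ratios are at most $1$.

It remains to treat $2j\le d+5$. Suppose that one of the ratios tends to
infinity along a sequence of arrangements. Pass to a subsequence as in
\S\ref{sec:matroid} and put $q=j-t$. By Theorem \ref{thm:order},
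$$
\frac{f_{j-1}f_{j+1}}{f_j^2}\asymp\frac{c_q^2}{c_{q-1}c_{q+1}}.
$$
If $q\le0$, the right side is at most $1$. If $q\ge1$, apply Lemma
\ref{lem:convex} to $M$ with $\gamma(i)=\log w_i$. Here $r=d-t$ and $k\le t$,
so
$$
2q+k\le2j-t\le r+5.
$$
The right side is again at most $1$.

If $j>t$, the ratio of Whitney numbers has the same order as that of face
numbers. If $j=t$, it is bounded because $W_{t\pm1}\le f_{t\pm1}\lesssim
w\asymp W_t$. If $j<t$, it has the order of $m_j(P)/m_{j-1}(P)\le1$. So neither
ratio tends to infinity, a contradiction.
\qed

\section{Construction of the arrangements}\label{sec:const}

\subsection{Attaching pencils}

Let $\calB$ be a central essential arrangement in $\bbR^r$ with defining forms
$\alpha_H$. Give each $H\in\calB$ an integer weight $\gamma(H)\ge0$. Let $Q$ be
the set of hyperplanes of positive weight, $k=|Q|$, and $\Gamma$ the total
weight. For a face or an intersection $X$ of $\calB$, put
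$$
\gamma(X)=\sum_{H\supset X}\gamma(H).
$$
Let $\gamma_q$ be the minimum of $\gamma(X)$ over all $X$ of codimension $q$.
It is nondecreasing in $q$.

\begin{Def}\normalfont
For a positive integer $N$, put $N_H=N^{\gamma(H)}$. The arrangement $\calB(N)$
in $\bbR^r\times\bbR^Q$ consists of the hyperplanes
$$
\alpha_H(x)=0\quad(H\in\calB),\qquad
y_H=s\,\alpha_H(x)\quad(H\in Q,\ s=1,\ldots,N_H).
$$
\end{Def}

This arrangement is central and essential, and its dimension is $r+k$.

\begin{Prop}\label{prop:pencil}
The face numbers of $\calB(N)$ satisfy
\begin{equation}\label{eq:poly}
\sum_j f_j\,z^{r+k-j}=\sum_X z^{\dim X}
\prod_{\substack{H\in Q\\H\not\supset X}}\bigl(N_H+(N_H+1)z\bigr)
\prod_{\substack{H\in Q\\H\supset X}}(1+2z),
\end{equation}
where $X$ runs over the faces of $\calB$. As $N\to\infty$,
$$
f_{k+q}\asymp W_{k+q}\asymp N^{\Gamma-\gamma_q}\qquad(0\le q\le r).
$$
\end{Prop}

\pf
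Fix a face $X$ of $\calB$. If $H\not\supset X$, the values $s\,\alpha_H(x)$ are
distinct, and their order does not depend on $x\in X$. They divide the
$y_H$-axis into $N_H$ points and $N_H+1$ intervals. If $H\supset X$, they divide
it into one point and two intervals. A face of $\calB(N)$ over $X$ is obtained
by choosing one piece for each $H\in Q$. This proves (\ref{eq:poly}).

Only faces $X$ of codimension at least $q$ contribute to the coefficient of
$z^{r-q}$. Hence $W_{k+q}\le f_{k+q}\lesssim N^{\Gamma-\gamma_q}$. Conversely,
take an intersection $X$ of codimension $q$ with $\gamma(X)=\gamma_q$. The
subspaces
$$
\{(x,y)\mid x\in X,\ y_H=s_H\,\alpha_H(x)\mbox{ for all }H\in Q\}
$$
are intersections of $\calB(N)$ of codimension $k+q$. Exactly
$N^{\Gamma-\gamma_q}$ of them are distinct.
\qed

\subsection{The unbounded range}\label{subsec:unbounded}

Let $\calB_0$ be the arrangement in $\bbR^4$ defined by the seven forms
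$$
x_0,\qquad x_i,\qquad x_i-x_0\qquad(i=1,2,3).
$$
Give $x_0$ the weight $0$ and each of the other six forms the weight $1$. The
underlying graph consists of an edge and three paths of length two with the
same ends.

Clearly $\gamma_1=0$. A closed set of rank $q$ which does not contain $x_0$ has
at most one form from each pair $\{x_i,x_i-x_0\}$, and its weight is $q$. One
which contains $x_0$ contains $q-1$ whole pairs, and its weight is $2(q-1)$.
Both kinds exist for $1\le q\le3$. Therefore
\begin{equation}\label{eq:023}
(\gamma_1,\gamma_2,\gamma_3)=(0,2,3).
\end{equation}

Now suppose that $d/2+3\le j\le d-2$. Put
$$
a=d-2-j\ge0,\qquad b=2j-d-6\ge0.
$$
Let $\calB$ be obtained from $\calB_0$ by adding $a+b$ new coordinates and their
coordinate hyperplanes. Give $a$ of these hyperplanes the weight $4$ and the
other $b$ the weight $0$. Then $k=6+a$, and $\calB(N)$ has dimension
$10+2a+b=d$. By (\ref{eq:023}), the minimal weights for $\calB$ satisfy
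$$
(\gamma_{b+1},\gamma_{b+2},\gamma_{b+3})=(0,2,3).
$$
Since $k+b+2=j$, Proposition \ref{prop:pencil} gives
$$
\frac{f_{j-1}f_{j+1}}{f_j^2}\asymp\frac{W_{j-1}W_{j+1}}{W_j^2}\asymp N.
$$
This completes the proof of Theorem \ref{thm:main}.
\qed

\subsection{Prescribed patterns}

We prove Theorem \ref{thm:pattern}. Put $n=m+2$. Define integers
$\eta_1,\ldots,\eta_n$ by $\eta_1=\eta_2=0$ and
$$
2\eta_{i+1}-\eta_i-\eta_{i+2}=\varepsilon_i\qquad(1\le i\le m).
$$
For a large integer $K$ put $g_q=n!\,\bigl(K(q-1)+\eta_q\bigr)$. The numbers
$g_q/q$ are nonnegative integers. They increase with $q$ when $K$ is large
enough, because $(q-1)/q$ is strictly increasing.

Take coordinates $x_{a,b}$ for $1\le b\le a\le n$. Let $\calB$ consist of the
hyperplanes $x_{a,b}=0$, with weight $g_a/a$, and the hyperplanes
$x_{a,b}=x_{a',b'}$ for $a\ne a'$, with weight $g_n+1$. Let $1\le q\le n$. A
closed set of rank $q$ with no hyperplane of the second kind consists of $q$
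coordinate hyperplanes with a common first index $a\ge q$. Its weight is
$q\,g_a/a\ge g_q$, with equality for $a=q$. Every other closed set of rank $q$
has weight greater than $g_n\ge g_q$. Hence $\gamma_q=g_q$.

Put $p=k+1$. Proposition \ref{prop:pencil} shows that for $\calB(N)$,
$$
\frac{f_{p+i-1}f_{p+i+1}}{f_{p+i}^2}\asymp
\frac{W_{p+i-1}W_{p+i+1}}{W_{p+i}^2}\asymp N^{\,n!\,\varepsilon_i}
\qquad(1\le i\le m).
$$
\qed

\subsection{An example}

The arrangement $\calB_0(N)$ of \S\ref{subsec:unbounded} has $6N+7$ hyperplanes
in $\bbR^{10}$. Put $A=N+(N+1)z$ and $B=1+2z$. Separating the faces with
$x_0\ne0$ from those with $x_0=0$ in (\ref{eq:poly}), we get
$$
\sum_j f_j\,z^{10-j}=2z\,(2AB+3zA^2)^3+(B^2+2zA^2)^3.
$$
In particular,
\begin{align*}
f_9&=16N^3+6N^2+12,\\
f_8&=84N^4+144N^3+108N^2+12N+60,\\
f_7&=8N^6+108N^5+672N^4+864N^3+630N^2+156N+166.
\end{align*}
Thus $f_7f_9/f_8^2$ is asymptotic to $8N/441$. For $N=50$ we obtain a
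$10$-dimensional zonotope with $307$ generators and
$$
f_7=163\,059\,582\,966,\qquad f_8=543\,270\,660,\qquad f_9=2\,015\,012.
$$
Here $f_7f_9>3.28\cdot10^{17}$, while $f_8^2<2.96\cdot10^{17}$.

\end{document}
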